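\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib,10pt]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\grad}{\vec{\nabla}}
\newcommand{\eps}{\epsilon}
\newtheorem{result}{Result}

\begin{document}

\title{Exact Solar System constraints on renormalization group extensions of general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the renormalization group (RG) extensions of general relativity in which the gravitational coupling $G$ runs with the Newtonian potential $U$. A Parameterized Post-Newtonian (PPN) analysis has given $|\nu_1|<2\times10^{-9}$ and $|\nu_2|<2\times10^{-5}$ for the first two coefficients of $G^{-1}(U)$, and $|\bar\nu|\lesssim10^{-17}$ for logarithmic running. It could include neither the running cosmological term $\Lambda$ nor the covariant scale setting. Here we include both, and we show that these parameters, and all the higher coefficients, must be exactly zero. The reason is that a $\Lambda$ compatible with energy-momentum conservation exists only if $3\Box G^{-1}-8\pi T$ is constant along the level surfaces of $G$. This is automatic for a static spherical body. For two or more separated bodies it leaves only a constant $G$, or a running with $\gamma=1/2$, which light propagation excludes. An exact identity for small bodies shows that weak running is forbidden at finite field strength as well, with or without the external potential effect. For the noncovariant model, and for logarithmic running in either formulation, the vacuum equations alone lead to the same conclusion.
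\end{abstract}

\maketitle

\section{Introduction}

General relativity (GR) is accurately tested in the Solar System \cite{Will}, but its application to galaxies and cosmology requires a dark sector. This has motivated the study of a slow infrared running of the couplings $G$ and $\Lambda$, suggested by the renormalization group (RG) \cite{RW1,RW2,SSS}. In the approach known as RGGR \cite{RLS,RCP}, the couplings run in the action, and the RG scale $\mu$ is a function of the Newtonian potential $U$ or of a covariant extension of it. The function $G(\mu)$ is prescribed, while $\Lambda$ is to be found for each system from the field equations.

Several works have bounded the parameter $\bar\nu$ of the logarithmic running in the Solar System. The first limits were $|\bar\nu|\lesssim10^{-17}$ \cite{Farina} and $10^{-21}$ \cite{ZX}. They omitted the potential of the Galaxy, whose inclusion, called the external potential effect (EPE), relaxed the limit to $10^{-16}$ \cite{RMA}. Toniato, Rodrigues, de Almeida and Bertini \cite{TRAB} then applied the Will-Nordtvedt Parameterized Post-Newtonian (PPN) formalism to a general power series $G^{-1}(U)$. They found $|\nu_1|<2\times10^{-9}$ and $|\nu_2|<2\times10^{-5}$ for its first two coefficients, and $|\bar\nu|\lesssim10^{-17}$ with the EPE. They also showed that the $\Lambda$ term and the covariant scale lie outside the standard formalism, and left both open.

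To our knowledge these remain the best limits on this class. The value $10^{-17}$ is still quoted in galaxy studies \cite{SPARC}. The more recent PPN analysis of Bertini and Novaes \cite{BN} concerns a different theory, with another scale and no derivatives of $G$ in the field equations, and it yields no Solar System bound.

Here we keep $\Lambda$, treat both scale settings, and replace the upper limits by exact zeros at all orders of the series. The mechanism is simple. The running produces a force density proportional to $\nu_1\rho\grad U$. For matter to be conserved this force must be cancelled by the gradient of $\Lambda$, which acts as a pressure inside each body. An internal pressure cannot cancel a net force. Hence a suitable $\Lambda$ does not exist for a body that is attracted by another one, however small $\nu_1\neq0$ may be.

We start from the known consistency equation of RG improved actions \cite{RW1,KR}, in the form given in Eq.~(3.2) of Ref.~\cite{RCP}. There it is used to compute $\Lambda$, and here we ask when it can be solved. The closest precedent is due to Bertini {\it et al.}~\cite{Cosmo}. They found that cosmological perturbations cannot be described with the potential as the only scale, and they added a second scale at the price of a nonconserved energy-momentum tensor. We are not aware of a previous derivation of the consequences for isolated systems.

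Section \ref{sec:review} reviews the theory and derives the integrability condition. Section \ref{sec:pn} analyses it in the post-Newtonian approximation. Section \ref{sec:bounds} gives the constraints and a version of the argument that needs no expansion, and Sec.~\ref{sec:conclusions} contains our conclusions. Appendix \ref{app:lambda} computes $\Lambda$ for a static star, and Appendix \ref{app:variants} considers two modifications of the field equations.

\section{RG extensions of GR at large scales}\label{sec:review}

\subsection{Field equations and their integrability condition}

We use $c=G_{\rm N}=1$, the signature $(-,+,+,+)$, and $\phi\equiv G^{-1}>0$. All fields are smooth. The action of Ref.~\cite{RCP} is
\begin{equation}\label{action}
I=\int\left[\frac{\phi\,(R-2\Lambda)}{16\pi}+\lambda\,(\mu-f)\right]\sqrt{-g}\,d^4x+I_m ,
\end{equation}
where the multiplier $\lambda$ imposes the scale setting $\mu=f$. The function $f$ contains a reference metric, whose variation gives $\lambda=0$. The remaining equations are \cite{RCP,TRAB}
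\begin{gather}
\phi G_{\alpha\beta}+g_{\alpha\beta}\Box\phi-\nabla_\alpha\nabla_\beta\phi+\Lambda\phi\,g_{\alpha\beta}=8\pi T_{\alpha\beta},\label{field}\\
\nabla^\alpha T_{\alpha\beta}=0 .\label{cons}
\end{gather}
We allow $\Lambda$ to be an arbitrary function on spacetime. This covers any dependence on $\mu$, analytic or not, and any dependence on further scales.

Let
\begin{equation}\label{Sdef}
\cS\equiv3\Box\phi-8\pi T .
\end{equation}
The trace of Eq.~\eqref{field} is $\phi R=\cS+4\Lambda\phi$. Since $\Box\nabla_\beta\phi-\nabla_\beta\Box\phi=R_{\alpha\beta}\nabla^\alpha\phi$, its divergence is
\begin{equation}
\nabla_\beta(\Lambda\phi)-\tfrac12R\,\nabla_\beta\phi=8\pi\nabla^\alpha T_{\alpha\beta}.
\end{equation}
Eliminating $R$,
\begin{equation}\label{bianchi}
\nabla_\beta\!\left(\frac{\Lambda}{\phi}\right)-\frac{\cS}{2\phi^3}\nabla_\beta\phi=\frac{8\pi}{\phi^2}\nabla^\alpha T_{\alpha\beta}.
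\end{equation}
With Eq.~\eqref{cons}, this is the consistency equation of Ref.~\cite{RCP}. It is a set of four equations for the single function $\Lambda$. Its exterior derivative gives
\begin{equation}\label{wedgephi}
d\cS\wedge d\phi=0 .
\end{equation}
This condition is exact and does not contain $\Lambda$. In an open vacuum region it follows from Eq.~\eqref{field} alone, whether or not matter is conserved elsewhere.

\subsection{The running coupling and the two scale settings}

The noncovariant scale setting is $\mu=f(U)$, with
\begin{equation}
U(t,\vec x)=\int\frac{\rho(t,\vec x\,')}{|\vec x-\vec x\,'|}\,d^3x' .
\end{equation}
The covariant one is $\mu=f(\Psi)$, with $\Psi=h_{\alpha\beta}u^\alpha u^\beta$. Here $u^\alpha$ is the fluid four-velocity and $h_{\alpha\beta}=g_{\alpha\beta}-\eta_{\alpha\beta}$, the reference metric being that of Minkowski as in Ref.~\cite{TRAB}. Outside matter, $u^\alpha$ may be continued as any field that obeys the post-Newtonian counting, so that $\Psi=h_{00}+O(v^4)$.

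We write $\phi=G_e^{-1}+\delta\phi$, where $G_e$ is the external value of $G$ and $\delta\phi$ is at most of order $v^2$. When the constant part of $\Lambda$ is neglected, Eqs.~\eqref{cons} and \eqref{bianchi} imply $\Lambda=O(v^4)$. Where we do not impose Eq.~\eqref{cons}, we assume this order for $\Lambda$, which includes the choice $\Lambda=0$ of Ref.~\cite{TRAB}. In the spatial gauge of that work,
\begin{equation}\label{gauge}
h^\mu{}_{i,\mu}-\tfrac12h^\mu{}_{\mu,i}=G_e\,\phi_{,i},
\end{equation}
Eq.~\eqref{field} gives, at order $v^2$,
\begin{equation}\label{metric}
h_{00}=G_e(2U+\delta\phi),\quad h_{ij}=G_e(2U-\delta\phi)\,\delta_{ij}.
\end{equation}

The two scale settings can be treated together. Define $w=U$ in the first case, and
\begin{equation}
w=\tfrac12\left[G_e^{-1}\Psi-\delta\phi(\Psi)\right]
\end{equation}
in the second. The latter relation is invertible if $G_e\,d\phi/d\Psi\neq1$, which is also the condition for Eq.~\eqref{metric} to determine $h_{00}$. In both cases,
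\begin{equation}
\phi=F(w),\qquad w=U+O(v^4).
\end{equation}
In the covariant case, $F$ is constant, or linear, exactly when $\phi$ is constant, or linear, in $\Psi$.

The class studied in Ref.~\cite{TRAB} is
\begin{equation}\label{series}
F(w)=G_e^{-1}+2\sum_{n\geq1}\nu_nw^n .
\end{equation}
Newton's law then fixes $G_e=1/(1+\nu_1)$, and Eq.~\eqref{metric} gives
\begin{equation}\label{gamma}
\gamma=\frac{1-\nu_1}{1+\nu_1}.
\end{equation}
With a constant external potential $U_e$, the two special cases considered there are
\begin{align}
F(w)&=G_e^{-1}\left[1+2\bar\nu\ln(1+w/U_e)\right],\label{log}\\
F(w)&=G_0^{-1}+\frac{\nu}{m}\,(U_e+w)^m .\label{power}
\end{align}

We say that $G$ {\it runs} if $F'$ does not vanish on any interval. For analytic $F$ this only means that $F$ is not constant. Equation \eqref{wedgephi} reads $F'(w)\,d\cS\wedge dw=0$. If $G$ runs, points with $F'(w)\neq0$ are dense near any point where $dw\neq0$. Thus, by continuity,
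\begin{equation}\label{wedge}
d\cS\wedge dw=0
\end{equation}
wherever Eq.~\eqref{wedgephi} holds. The overall factor $F'$ has dropped out. For this reason the condition does not become easier to satisfy as the running becomes weaker.

\section{The integrability condition in the post-Newtonian approximation}\label{sec:pn}

\subsection{Newtonian order}\label{sec:newton}

\paragraph{Order counting:}
To keep track of the different small quantities, consider a family of solutions labelled by $\eps\sim v\to0$, at one instant of time. In this subsection $\rho$ and $U$ denote the leading-order density and potential divided by $\eps^2$. The density is nonnegative, bounded and of compact support, with total mass $M>0$. It may jump at the surface of a body. We use only the following consequences of the usual counting:
\begin{gather}
\frac{w}{\eps^2}\to U,\quad \frac{\grad w}{\eps^2}\to\grad U,\quad \frac{(\p w)^2}{\eps^4}\to|\grad U|^2,\label{lim1}\\
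\frac{\Box w}{\eps^2}\to-4\pi\rho,\qquad \frac{T}{\eps^2}\to-\rho,\label{lim2}
\end{gather}
where $(\p w)^2=g^{\alpha\beta}w_{,\alpha}w_{,\beta}$. The limits \eqref{lim1} are locally uniform, and the limits \eqref{lim2} are in $L^1_{\rm loc}$.

The function $F$ may depend on $\eps$. We assume that $G$ runs for each $\eps$, and that
\begin{equation}\label{kappa}
\tfrac12F'(\eps^2s)\to\kappa(s)
\end{equation}
together with its first derivative, locally uniformly for $s>0$. For a fixed series \eqref{series}, $\kappa=\nu_1$. For Eq.~\eqref{log} with $U_e=\eps^2u_e$, one has $\kappa=\kappa_0/(u_e+s)$, where $\kappa_0=\lim\bar\nu/(G_e\eps^2)$. The value $\kappa=0$ is allowed, and it describes a running that is nonzero but arbitrarily weak. No expansion in $U/U_e$ is made.

\paragraph{The limit of the condition:}
From $\Box\phi=F'\Box w+F''(\p w)^2$ it follows that $\cS/\eps^2\to\cS_0$ in $L^1_{\rm loc}$, with
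\begin{equation}\label{S0}
\cS_0=8\pi\left[1-3\kappa(U)\right]\rho+6\kappa'(U)|\grad U|^2=-2\nabla^2Z .
\end{equation}
Here $Z$ is a function of $U$ that satisfies $dZ/dU=1-3\kappa(U)$.

By Eq.~\eqref{wedge}, the field $q(w/\eps^2)\,\cS\,\grad w$ is curl-free for any smooth function $q$. This property passes to the limit in the sense of distributions, and it extends to continuous $q$ by uniform approximation. Therefore
\begin{equation}\label{curl}
\grad\times\left[q(U)\,\cS_0\,\grad U\right]=0 .
\end{equation}
This has the form of the classical condition for hydrostatic equilibrium, with $\cS_0$ in the role of the density.

\paragraph{A property of harmonic functions:}
Let $H=O(r^{-2})$ be harmonic for large $r$, let $b$ be a constant, and suppose that for large $r$
\begin{equation}\label{lemma}
\grad\left(H+b\,|\grad U|^2\right)\times\grad U=0 .
\end{equation}
We claim that $H=0$ and that, if $b\neq0$, $U$ is a pure monopole $M/|\vec x-\vec z|$ for large $r$.\footnote{For $H=0$ this also follows from the classification of isoparametric surfaces \cite{LC}.}

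Put the origin at the center of mass. If $U$ is not a monopole, let $Y_L/r^{L+1}$ be its first nonzero term after $M/r$, where $Y_L$ is a spherical harmonic of degree $L\geq2$. Then
\begin{equation}
|\grad U|^2-\frac{U^4}{M^2}=\frac{2M(L-1)\,Y_L}{r^{L+4}}+O(r^{-L-5}).
\end{equation}
If $U$ is a monopole, the left-hand side is zero. The function $X=H+b\,(|\grad U|^2-U^4/M^2)$ also obeys $\grad X\times\grad U=0$.

If the claim were false, we would have $X=y\,r^{-k}+O(r^{-k-1})$ for some $k$, with $y$ a function of the direction $\hat n$. This function is the lowest harmonic of $H$, or $2bM(L-1)Y_L$, or their sum. The sum occurs only when the first has degree $L+3$, and then the two cannot cancel. In every case $y$ is nonzero and has zero mean on the unit sphere. The multipole series can be differentiated term by term, so
\begin{equation}
\grad X\times\grad U=-\frac{M}{r^{k+3}}\,\grad_{\!\hat n}\,y\times\hat n+O(r^{-k-4}).
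\end{equation}
This vanishes only if $y$ is constant, which is a contradiction.

\paragraph{The exterior field:}
Let $E$ be the unbounded component of the complement of the support of $\rho$. In $E$, Eq.~\eqref{curl} with $q=1$ reads
\begin{equation}
\kappa'(U)\;\grad|\grad U|^2\times\grad U=0 .
\end{equation}
If $\kappa'(U)\neq0$ at one point of $E$, the cross product vanishes on an open set. It is analytic, so it vanishes on all of $E$. By the previous paragraph $U$ is a monopole for large $r$, and by analyticity it is so throughout $E$.

When $E$ is a vacuum region, this argument does not use Eq.~\eqref{cons}. Moreover $\cS=3\Box\phi$ there, so Eq.~\eqref{wedge} is homogeneous in $F'$. One may then multiply $F'$ by any nonzero $\eps$-dependent constant before taking the limit \eqref{kappa}. Only the shape of the running matters, and not its amplitude.

\begin{result}\label{res:ext}
If $\kappa'(U)\neq0$ somewhere in $E$, then $U=M/|\vec x-\vec z|$ in $E$. For a vacuum exterior this holds without Eq.~\eqref{cons}, and with $\kappa$ defined from any rescaling of $F'$.
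\end{result}

\paragraph{Two or more bodies:}
We call a system {\it separated} if some plane does not meet the support of $\rho$ and has mass on both sides. The Sun with one or more planets is an example. Take this plane to be $x^1=0$. Let $D$ be a half-ball in $x^1>0$, so large that it contains all the matter on that side and that $\p D\subset E$.

We need two facts. First, the exterior potential is not a monopole. Indeed, the flux of a monopole field through $\p D$ is $0$ or $-4\pi M$. By Gauss's law the flux of $\grad U$ is $-4\pi M_D$, where $M_D$ is the mass in $D$ and $0<M_D<M$. Second, the force on the matter in $D$ is not zero. Self-forces cancel, so that
\begin{equation}\label{force}
\int_D\rho\,U_{,1}=-\int_D\int_{D^c}\rho\rho'\,\frac{x^1-x'^1}{|\vec x-\vec x\,'|^3}<0 .
\end{equation}

By the first fact and Result \ref{res:ext}, $\kappa(U)$ has a constant value $\kappa_E$ in $E$, and hence $\cS_0=0$ there. Now impose Eq.~\eqref{cons}, so that Eq.~\eqref{curl} holds everywhere. With $q=1-3\kappa$, it states that $\vec J=\nabla^2Z\,\grad Z$ is curl-free. Since $\vec J$ vanishes near $\p D$, its restriction to $D$ is curl-free and compactly supported. Such a field is orthogonal to every curl, and $(1,0,0)=\grad\times(0,0,x^2)$. Thus $\int_DJ_1=0$.

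On the other hand, $J_i=\p_jt_{ij}[Z]$, where
\begin{equation}
t_{ij}[Z]=Z_{,i}Z_{,j}-\tfrac12\delta_{ij}|\grad Z|^2 .
\end{equation}
On $\p D$ one has $t_{ij}[Z]=(1-3\kappa_E)^2\,t_{ij}[U]$. Using the divergence theorem once for $Z$ and once for $U$,
\begin{equation}\label{key}
0=\int_DJ_1=-4\pi(1-3\kappa_E)^2\int_D\rho\,U_{,1}.
\end{equation}
By Eq.~\eqref{force}, $\kappa_E=1/3$. Then $\delta\phi=2U/3$ outside the bodies, and Eq.~\eqref{metric} gives $\gamma=1/2$.

\begin{result}\label{res:two}
Suppose that $G$ runs and that Eqs.~\eqref{field} and \eqref{cons} hold, with any $\Lambda$ and either scale setting. If the Newtonian limit is a separated system, then $\kappa(U)=1/3$ throughout its exterior, and $\gamma=1/2$.
\end{result}

For constant $\kappa$ and Lipschitz $\rho$, the continuation of $u^\alpha$ outside matter is not needed. If $\kappa\neq1/3$, Eq.~\eqref{curl} inside the bodies gives $\grad\rho\times\grad U=0$. Also, $\grad\rho=0$ almost everywhere on the set where $\rho=0$. Hence $\rho\grad U$ is curl-free in all space, and this again contradicts Eq.~\eqref{force}.

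\paragraph{A rotating body:}
Rotation is obstructed in the same way. Let $\kappa\neq1/3$ be constant, so that $\rho\grad U$ is curl-free. Since $\vec\xi=(x,y,-2z)$ is the curl of $(yz,-xz,0)$, one has $\int\rho\,\vec\xi\cdot\grad U=0$. The stationary Euler equation is
\begin{equation}
\p_j(\rho v_iv_j)+p_{,i}=G_e(1+\kappa)\,\rho\,U_{,i}.
\end{equation}
Contracting it with $\xi_i$ and integrating, as in the tensor virial method \cite{Chandra}, gives
\begin{equation}
\int\rho\,(v_x^2+v_y^2-2v_z^2)\,d^3x=0 .
\end{equation}
If $v_z=0$, the fluid is at rest. A single body in steady rotation about an axis is therefore also impossible.

\subsection{Vacuum at order $v^4$, without conservation}\label{sec:vac}

The model solved in Ref.~\cite{TRAB} has $w=U$ in the gauge \eqref{gauge}, the series \eqref{series}, and $\Lambda=0$. It does not conserve $T_{\alpha\beta}$, so Result \ref{res:two} does not apply to it. We now treat this model, allowing any $\Lambda=O(v^4)$. We use the standard post-Newtonian expansion, in which a time derivative counts as one power of $v$, and we consider a separated system.

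\paragraph{Equations of motion:}
Inside matter, $\cS=8\pi(1-3\nu_1)\rho+O(v^4)$. The time component of Eq.~\eqref{bianchi} shows that the continuity equation, which is of order $v^3$, is violated only at order $v^5$. Hence $M$ is constant at leading order. The spatial components give, at order $v^4$,
\begin{equation}
\nabla^\alpha T_{\alpha i}=\frac{\Lambda_{,i}}{8\pi G_e}-G_e\nu_1(1-3\nu_1)\,\rho\,U_{,i}.
\end{equation}
Using $G_e(1+\nu_1)=1$, this is
\begin{multline}\label{euler}
\p_t(\rho v_i)+\p_j(\rho v_iv_j)+\p_i\!\left(p-\frac{\Lambda}{8\pi G_e}\right)\\
=G_e(1+3\nu_1^2)\,\rho\,U_{,i}.
\end{multline}
In particular, $\Lambda$ is spatially constant in $E$ at this order. The dipole moment $d=\int_D\rho\,x^1$ thus obeys
\begin{equation}\label{dipole}
\ddot d=G_e(1+3\nu_1^2)\int_D\rho\,U_{,1}\neq0 .
\end{equation}

\paragraph{The case $\nu_1\neq0$:}
The metric \eqref{metric} has $\sqrt{-g}\,g^{ij}=[1+(\gamma-1)U]\,\delta^{ij}+O(v^4)$. In vacuum, where $\nabla^2U=0$, it follows that
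\begin{equation}
\Box U=-U_{,00}+(\gamma-1)|\grad U|^2+O(v^6).
\end{equation}
Therefore
\begin{equation}\label{Svac}
\cS=6\left(-\nu_1U_{,00}+b\,|\grad U|^2\right)+O(v^6),
\end{equation}
with $b=2\nu_2+\nu_1(\gamma-1)$. The spatial part of Eq.~\eqref{wedge} is then Eq.~\eqref{lemma} with $H=-\nu_1U_{,00}$. This function is harmonic, and it is $O(r^{-2})$ because $M$ is constant. Hence $U_{,00}=0$ for large $r$, and by analyticity in all of $E$. Green's identity gives
\begin{equation}
d=\frac1{4\pi}\oint_{\p D}\left(U\,n_1-x^1\p_nU\right)dA ,
\end{equation}
so that $\ddot d=0$. This contradicts Eq.~\eqref{dipole}.

\paragraph{The case $\nu_1=0$:}
Let $\nu_k$, with $k\geq2$, be the first nonzero coefficient. In vacuum $F'\Box U=O(v^{2k+2})$, and so
\begin{equation}
\cS=6k(k-1)\,\nu_k\,U^{k-2}|\grad U|^2+O(v^{2k+2}).
\end{equation}
Equation \eqref{wedge} gives Eq.~\eqref{lemma} with $H=0$ and a nonzero $b$. The exterior field is then a monopole, which is impossible for a separated system.

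\begin{result}\label{res:vac}
Let $w=U$ in the gauge \eqref{gauge}, let $F$ be given by Eq.~\eqref{series}, and let $\Lambda=O(v^4)$. If Eq.~\eqref{field} has a post-Newtonian solution that describes a separated system in vacuum, then $\nu_n=0$ for all $n$. Equation \eqref{cons} is not required.
\end{result}

This does not conflict with the computation of the first post-Newtonian metric in Ref.~\cite{TRAB}. The obstruction \eqref{Svac} enters the Bianchi identity at order $v^6$, which is beyond the order needed to find that metric. It prevents the metric from being continued to a solution.

\section{Constraints on the running}\label{sec:bounds}

\subsection{General analysis}

Apply Result \ref{res:two} to the Sun and the planets. For the series \eqref{series} one has $\kappa=\nu_1$. Hence either $F$ is constant, or $\nu_1=1/3$ and $\gamma=1/2$. Matter is conserved, so $\gamma$ has its usual meaning, and the Cassini value $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini} excludes the second option. We conclude that
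\begin{equation}\label{main}
\nu_n=0\quad\mbox{for all }n\geq1 .
\end{equation}
The same holds for the coefficients $\sigma_n$ of the covariant expansion $\delta\phi=\sum_n\sigma_n\Psi^n$. With $G$ constant, Eq.~\eqref{bianchi} makes $\Lambda$ constant, and the theory is GR. For the noncovariant model, Result \ref{res:vac} gives Eq.~\eqref{main} without conservation and without any measurement of $\gamma$. Table \ref{tab} compares these constraints with the previous ones.

\begin{table}[ht]
\caption{\label{tab}Solar System constraints. The entries for $\bar\nu$ and $\nu$ from Ref.~\cite{TRAB} use $U_e\sim10^{-6}$. The last column holds for any $U_e$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Parameter & Ref.~\cite{TRAB} & This work\\
\hline
$|\nu_1|$ & $<2\times10^{-9}$ & 0\\
$|\nu_2|$ & $<2\times10^{-5}$ & 0\\
$|\nu_n|$, $n\geq3$ & no bound & 0\\
$|\sigma_n|$ (covariant) & no bound & 0\\
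$|\bar\nu|$ & $\lesssim10^{-17}$ & 0\\
$|\nu|$, $m=1$ & $<10^{-9}$ & 0\\
$|(m-1)\nu|$, $m\neq1$ & $\lesssim10^{-16+6m}$ & 0\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{An exact identity for small bodies}\label{sec:gap}

The Solar System has a small but finite $v$. One may therefore ask whether a very weak running could be compensated by higher post-Newtonian terms. The following argument, which uses no expansion, shows that it cannot.

Let Eqs.~\eqref{field} and \eqref{cons} hold. Let $K$ be a closed coordinate ball in a slice of constant time, with $\grad w\neq0$ on $K$. Take an interior point $x$ at which $F'(w)\neq0$. The connected level surface of $w$ through $x$ must reach $\p K$. Otherwise it would be a closed surface inside $K$, and $w$ would have an extremum in the region it encloses.

On this surface $F'$ and $F''$ are constant, and by Eq.~\eqref{wedgephi} so is $\cS$. Let $y\in\p K$ be a point that it reaches, and write $[Q]=Q(x)-Q(y)$. Then $[\cS]=0$ reads
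\begin{equation}
8\pi[T]=3F'\,[\Box w]+3F''\,[(\p w)^2].
\end{equation}
Define $\hat\nu_1=F'/2$ and $\hat\nu_2=F''/4$ at the value $w(x)$. These are the local versions of $\nu_1$ and $\nu_2$.

\begin{result}\label{res:gap}
Let $\grad w\neq0$ on $K$, and let $x$ be an interior point with $T(x)$ different from all the values of $T$ on $\p K$. In any exact solution of Eqs.~\eqref{field} and \eqref{cons}, either $\hat\nu_1=0$, or
\begin{equation}\label{gap}
3A\,\hat\nu_1+3B\,\hat\nu_2=1 ,
\end{equation}
where, for some $y\in\p K$,
\begin{equation}
A=\frac{[\Box w]}{4\pi[T]},\qquad B=\frac{[(\p w)^2]}{2\pi[T]} .
\end{equation}
\end{result}

Equation \eqref{gap} is a {\it lower} bound on the running. To evaluate it for $w=U$, let $x$ be the center of an asteroid of radius $100$~m and density $10^3~{\rm kg/m^3}$ at $1$~au. Let $K$ be a concentric ball of radius $200$~m. The field of the asteroid is at most $3\times10^{-5}~{\rm m/s^2}$, while that of the Sun is $5.9\times10^{-3}~{\rm m/s^2}$. Hence $\grad w\neq0$ on $K$. The interplanetary medium makes a negligible contribution to $[T]$.

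Poisson's equation gives $A=1$ up to relativistic corrections, and we use only $|A|\leq2$. With $g<6\times10^{-3}~{\rm m/s^2}$ the total field, and with units restored,
\begin{equation}
|B|\leq\frac{g^2}{2\pi G_{\rm N}\rho\,c^2}<10^{-15}.
\end{equation}
Therefore,
\begin{equation}\label{gapnum}
\hat\nu_1=0\quad\mbox{or}\quad 6|\hat\nu_1|+3\times10^{-15}\,|\hat\nu_2|\geq1 .
\end{equation}
A nonzero slope requires $|\hat\nu_1|\geq1/12$ or $|\hat\nu_2|>10^{14}$. These thresholds exceed the limits of Ref.~\cite{TRAB} by more than seven and eighteen orders of magnitude. The argument is local and does not assume that $F$ is analytic.

\subsection{Logarithmic and power-law running with the EPE}

For the logarithmic running \eqref{log}, the rescaled slope is proportional to $1/(u_e+s)$. It is not constant, and by Result \ref{res:ext} the exterior field of every isolated system must be a monopole. Neither conservation nor a lower limit on $|\bar\nu|$ is needed. The same holds for the covariant scale, since it preserves the nonlinearity of $F$. A separated system is not a monopole, so $\bar\nu=0$.

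Equation \eqref{gapnum} gives a finite-field version of this conclusion. Here
\begin{equation}
\hat\nu_1=\frac{\bar\nu}{G_e(U_e+w)},\qquad \hat\nu_2=-\frac{\hat\nu_1}{2(U_e+w)} .
\end{equation}
At $1$~au, $U_e+w>9\times10^{-9}$, so the $\hat\nu_2$ term is negligible. Thus $\bar\nu=0$ or
\begin{equation}
|\bar\nu|>0.16\,G_e\,(U_e+w).
\end{equation}
For $U_e\sim10^{-6}$ this excludes $0<|\bar\nu|\lesssim10^{-7}$, a range that contains all the nonzero values allowed by Refs.~\cite{Farina,ZX,RMA,TRAB}. A larger $U_e$ widens the excluded range, so the EPE offers no protection.

Result \ref{res:ext} also applies to galaxies. An isolated disk of finite extent has a nonzero quadrupole moment. It is therefore not the Newtonian limit of solutions of Eq.~\eqref{field} with logarithmic running. Rotation curves computed from Eq.~\eqref{metric}, as in Refs.~\cite{RLS,SPARC}, may still serve as phenomenological models, but they need a different underlying theory.

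For the power law \eqref{power}, the rescaled slope is proportional to $(u_e+s)^{m-1}$. If $m\neq1$, Result \ref{res:ext} gives $\nu=0$ as above. If $m=1$, the running is the series \eqref{series} with $\nu_1=\nu/2$, and Eq.~\eqref{main} applies.

\section{Conclusions}\label{sec:conclusions}

We have analysed the RG extensions of GR in which $G$ is a function of the Newtonian potential, including the $\Lambda$ term and the covariant scale setting. The freedom to adjust $\Lambda$ to each system is sufficient for a static spherical body, but not for two bodies or for a steadily rotating one. Consequently the bounds of Ref.~\cite{TRAB} are replaced by exact zeros, which extend to all the coefficients of the running. The only other possibility for a separated system has $\gamma=1/2$ and is excluded by observation. In particular, the new post-Newtonian potentials found in Ref.~\cite{TRAB} for the covariant scale do not call for an enlarged PPN formalism, since their coefficients vanish.

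These results concern the field equations \eqref{field} with a scale tied to the potential. They do not exclude a running of $G$ with other scales, such as the curvature or the scale of Ref.~\cite{BN}. They also do not cover a reference metric chosen so that $\Psi$ is unrelated to $U$. Two cases without energy-momentum conservation remain outside our analysis. One has the covariant scale and a running that is linear at leading order, as in Ref.~\cite{Cosmo}. The other keeps the field equations only to first order in the running. Appendix \ref{app:variants} discusses the latter, and shows that adding a kinetic term for $G$ can avoid our conclusion only if the Newtonian limit becomes that of Brans-Dicke theory.

\appendix

\section{$\Lambda$ for a static spherical star}\label{app:lambda}

In a static spherically symmetric spacetime, $\cS$ and $\phi$ depend only on the radius. Equation \eqref{wedgephi} then holds identically, and Eq.~\eqref{bianchi} gives $\Lambda$ by quadrature. This is why analyses based on a spherical source \cite{Farina,RMA} meet no obstruction.

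Consider the series \eqref{series} with $w=U$ and conserved matter. At leading order, $d\Lambda=G_e^2\,\nu_1\,\cS\,dU$. Inside the star, $\cS=8\pi(1-3\nu_1)\rho$ and $\rho\,dU=dp$, so that
\begin{equation}
\Lambda=8\pi G_e^2\,\nu_1(1-3\nu_1)\,p+O(v^6).
\end{equation}
Outside, Eq.~\eqref{Svac} gives $\cS=6b\,U^4/M^2$, and the leading term is of order $v^6$,
\begin{equation}
\Lambda=\frac{6\,G_e^2\,\nu_1b}{5M^2}\,U^5 .
\end{equation}
At order $v^4$, $\Lambda$ is thus confined to the star. It is compatible with asymptotic flatness but is not a power series in $U$, in agreement with Appendix B of Ref.~\cite{TRAB}.

\section{A kinetic term, and the first-order truncation}\label{app:variants}

Suppose that the term
\begin{equation}
\frac{\omega}{\phi}\left[\phi_{,\alpha}\phi_{,\beta}-\tfrac12g_{\alpha\beta}(\p\phi)^2\right],
\end{equation}
with constant $\omega$, is added to the right-hand side of Eq.~\eqref{field}. Its trace is $-\omega(\p\phi)^2/\phi$, and its divergence is $\omega[\Box\phi/\phi-(\p\phi)^2/(2\phi^2)]\,\phi_{,\beta}$. The terms in $(\p\phi)^2$ cancel when $R$ is eliminated, and Eq.~\eqref{bianchi} holds with
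\begin{equation}
\cS=(3+2\omega)\Box\phi-8\pi T .
\end{equation}
The metric \eqref{metric} is unchanged, and Eq.~\eqref{S0} holds with $3\kappa$ replaced by $(3+2\omega)\kappa$.

For $\omega\neq-3/2$, the derivation of Result \ref{res:two} now gives
\begin{equation}
\kappa_E=\frac1{3+2\omega},\qquad \gamma=\frac{1+\omega}{2+\omega},
\end{equation}
which are the Brans-Dicke values \cite{Will}. The running outside the bodies must be linear at Newtonian order, with a slope fixed by $\omega$. A slope $\nu_1\sim10^{-9}$ would need $\omega\sim5\times10^8$. For $\omega=-3/2$, the choice studied in Refs.~\cite{RW1,RW2}, one has $\cS_0=8\pi\rho$ and $Z=U$. Equation \eqref{key} then holds without the factor $(1-3\kappa_E)^2$ and contradicts Eq.~\eqref{force}. In this case no separated system exists if $G$ runs with the potential and matter is conserved.

Finally, return to $\omega=0$. The obstruction in Result \ref{res:two} appears in Eq.~\eqref{bianchi} at first order in the running, while the vacuum obstructions in Results \ref{res:ext} and \ref{res:vac} appear at second order. All of them are avoided if one both abandons conservation and discards second-order terms. We claim no bound for such a truncation.

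The standard PPN limits cannot be applied to it either, because they assume that bodies follow the geodesics of $g_{\alpha\beta}$. By Eq.~\eqref{euler}, bodies are accelerated by $G_e(1+3\nu_1^2)\grad U$, and not by $\grad U$. By Eq.~\eqref{metric}, light responds to $(1+\gamma)U=2G_eU$. The value inferred by comparing light deflection with orbits is therefore given by
\begin{equation}
1+\gamma_{\rm obs}=\frac{2}{1+3\nu_1^2},
\end{equation}
and the term linear in $\nu_1$ in Eq.~\eqref{gamma} drops out of this observable.

\end{document}
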